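# Extending partial Baranyai factorizations: the threshold is n = 2m

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, apart from finitely many pairs $(n,h)$, every partial one-factorization of the complete $h$-uniform hypergraph $K_n^h$, with $h\mid n$, supported on at most $n/2$ vertices can be completed. The bound $n/2$ is best possible for every $h$. The best previous bound was about $(\ln 2)n/h$. For each $h$ and all large $n$, we prove the same result for factors of arbitrary prescribed degrees, confirming a threshold suggested by Wang, Feng and Wang.

## 1. Introduction

Let $\lambda K_n^h$ consist of $\lambda$ copies of every $h$-subset of an $n$-set, where $h\ge2$. Let $\mathbf r=(r_1,r_2,\dots)$ be a finite list of positive integers. An *$\mathbf r$-factorization* is an edge-colouring in which every vertex has degree $r_i$ in colour $i$. In a *partial* $\mathbf r$-factorization these degrees are at most $r_i$, and edges may be left uncoloured. An $\mathbf r$-factorization of $\lambda K_n^h$ can exist only if $\mathbf r$ is *admissible*:
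$$h\mid r_in\ \text{ for all } i,\qquad \sum_i r_i=\lambda\binom{n-1}{h-1}.$$

Baranyai [6] proved that $K_n^h$ has a one-factorization whenever $h\mid n$. Cameron [7] asked when partial one-factorizations can be extended. We study the following form of this problem: *how large must $n$ be for every partial factorization of $\lambda K_m^h$ to extend to a factorization of $\lambda K_n^h$?*

### Previous results

For one-factorizations of graphs, Cruse [8] showed that $n\ge2m$ suffices. For $h\ge 3$, the following bounds were known for arbitrary partial factorizations.

- Bahmanian and Rodger [5] obtained $n\ge(2+\sqrt2)m$ for $h=3$. Bahmanian [1] improved this to $n\ge3m$ for one-factorizations.
- Bahmanian [2] obtained $n\ge4.85m$ for $h=4$ and $n\ge6.29m$ for $h=5$.
- Bahmanian and Johnsen [4] obtained $n\ge(h-1)(2m-1)$ for all $h,\lambda,\mathbf r$.
- The best general bound, due to Wang, Feng and Wang [12], is
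$$n>\frac{m-1}{1-2^{1/(1-h)}}+h-1.$$
This is about $hm/\ln2$. They suggest that the tight bound might be $2m$.

More is known when the given colouring is itself a factorization of $\lambda K_m^h$. Häggkvist and Hellgren [9] proved that $n\ge2m$ suffices for one-factorizations of $K_m^h$. For colour-dependent degrees and $h\ge4$, Bahmanian [3] recently obtained $n\ge(h-1)m$.

### New results

**Theorem 1.** There is an absolute constant $n_0$ with the following property. Let $h\ge2$, $\lambda\ge1$, $h\mid n$ and $n\ge\max(2m,n_0)$. Then every proper colouring of any subhypergraph of $\lambda K_m^h$ with at most $\lambda\binom{n-1}{h-1}$ colours extends to a one-factorization of $\lambda K_n^h$.

This follows at once from the next two theorems.

**Theorem 2.** For every $h\ge2$ there is $n_0(h)$ such that, for $n\ge\max(2m,n_0(h))$, every $\lambda$ and every admissible $\mathbf r$, each partial $\mathbf r$-factorization of $\lambda K_m^h$ extends to an $\mathbf r$-factorization of $\lambda K_n^h$.

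**Theorem 3.** There is $h_0$ such that, for $h\ge h_0$, the conclusion of Theorem 1 holds for all $m$, all $\lambda$ and all $n\ge2m$ divisible by $h$.

The bound $2m$ is sharp. Suppose that $h\mid m$ and $m<n<2m$, and take a one-factorization of $\lambda K_m^h$. Each of its $\lambda\binom{m-1}{h-1}$ colours must cover a given new vertex by an edge consisting of new vertices. There are only $\lambda\binom{n-m-1}{h-1}$ such edges.

We do not compute the constants, and we do not settle the small cases they exclude.

### Method

We start from the key idea of [1]: amalgamating the new vertices turns the embedding problem into a list-colouring problem on the old vertices, with a size constraint on each colour class. In [1], where $h=3$, this is a problem about graphs. Here it concerns sets of all sizes below $h$, and at $n=2m$ both the lists and the size constraints can be tight.

Section 2 gives the reduction, using Baranyai's flow argument. Sections 3 and 4 solve the resulting problem. Averaging local fractional solutions (§3.1) and repairing a random construction by trades (§4.4) are general strategies borrowed from the theory of designs and decompositions.

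### Tools

**Rounding** (integrality of flows). Weights in $[0,1]$ on the edges of a bipartite multigraph can be rounded to $0$ or $1$ so that each vertex sum becomes its floor or ceiling.

**Chernoff's bound.** A sum of independent indicators with mean at most $M$ differs from its mean by at least $\delta M$ with probability at most $2\exp(-\delta^2M/3)$, for $0<\delta\le1$.

**Hoeffding's bound.** A hypergeometric variable with sample size $h$ differs from its mean by at least $x$ with probability at most $2\exp(-2x^2/h)$.

**The Pippenger–Spencer theorem** [11], in Kahn's form [10]. For all $h$ and $\xi>0$ there is $\delta>0$ such that every hypergraph with edges of size at most $h$, degrees at most $\Delta$ and pair-degrees at most $\delta\Delta$ has chromatic index at most $(1+\xi)\Delta$. Repeated edges are allowed.

## 2. Reduction to a tiling problem

Assume $n\ge2h$. Enlarge the set $X$ of old vertices so that $m=|X|=\lfloor n/2\rfloor$. Put
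$$N=n-m,\quad k=\lambda\binom{n-1}{h-1},\quad D=\lambda\binom{m-1}{h-1},\quad \mu_j=\lambda\binom N{h-j}.$$
Then $k\ge2^{h-1}D\ge hD$. We may therefore colour all remaining edges inside $X$ greedily. Indeed, if an edge could receive no colour, the coloured degrees of its vertices would sum to at least $k$, whereas they sum to at most $h(D-1)$.

Vandermonde's and Pascal's identities give
$$\sum_{j=1}^{h-1}\binom{m-1}{j-1}\mu_j=k-D,\qquad \sum_{j=0}^{h-1}\binom mj\mu_j=\frac{kn-Dm}h,\tag{1}$$
$$\mu_0\ge Dm/h+(n-2m)D.\tag{2}$$

Split colour $i$ into *layers* $c=(i,a)$, for $1\le a\le r_i$. Let $P_c$ be the set of vertices of $X$ with degree at least $a$ in colour $i$. Put $U_c=X\setminus P_c$, $p_c=|P_c|$ and $u_c=|U_c|$. There are $k$ layers, and each vertex of $X$ lies in exactly $D$ of the sets $P_c$. In particular, $\sum_cp_c=Dm$.

Let $s_{i,a}=\sum_{b\le a}(n-p_{(i,b)})/h$ and $t_{(i,a)}=\lfloor s_{i,a}\rfloor-\lfloor s_{i,a-1}\rfloor$. The number $s_{i,r_i}$ is an integer: it is the number of edges that colour $i$ still needs. So $\sum_ct_c=(kn-Dm)/h$. Since $p_{(i,a)}$ is nonincreasing in $a$,
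$$\Big|t_c-\frac{n-p_c}h\Big|<1,\qquad \sum_{c:\,p_c\ge x}t_c\le\sum_{c:\,p_c\ge x}\frac{n-p_c}h\quad\text{for all }x.\tag{3}$$

A *tiling* of layer $c$ is a partition of $U_c$ into $t_c$ parts of size at most $h-1$. Empty parts are allowed.

**Lemma 4.** Suppose that the layers have tilings in which each $j$-subset of $X$ occurs $\mu_j$ times in total, for $0\le j\le h-1$. Then the required extension exists.

*Proof.* We add the $N$ new vertices to the parts one at a time. When $\ell$ new vertices remain, we maintain two conditions:

- each set $A$ of present vertices with $|A|\le h$, other than an $h$-subset of $X$, occurs $\lambda\binom{\ell}{h-|A|}$ times;
- the sum of $h-|A|$ over the parts of colour $i$ is $r_i\ell$.

Both hold when $\ell=N$. Give each part $A$ the weight $(h-|A|)/\ell\in[0,1]$. The weights sum to $r_i$ in colour $i$, and to $\lambda\binom{\ell-1}{h-|A|-1}$ over the occurrences of $A$. Round them in the bipartite multigraph of colours and sets, and add the next vertex to the parts of weight $1$. This vertex gets degree $r_i$ in colour $i$, and Pascal's identity shows that the conditions persist. At $\ell=0$ we have the extension. ∎

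## 3. Fixed uniformity: proof of Theorem 2

A *placement* gives each layer a matching $M_c$ of subsets of $U_c$ with sizes in $[2,h-1]$. It is *complete* if each $j$-set occurs $\mu_j$ times, for $2\le j\le h-1$. Put
$$q_c=u_c-\sum_{S\in M_c}(|S|-1).$$
This is the number of parts once the uncovered vertices of $U_c$ are made singletons. By (1), in a complete placement each singleton then occurs $\mu_1$ times, and
$$\sum_c(t_c-q_c)=\mu_0.\tag{4}$$
So **it suffices to find a complete placement with $q_c\le t_c$ for all $c$.** For $h=2$ the empty placement works, as $u_c\le t_c$.

Fix $h\ge3$. Take a small rational $\gamma=\gamma(h)>0$, and let $m$ be large in terms of $\gamma$. Implicit constants in this section depend only on $h$. We have
$$k=(2^{h-1}+O(1/m))D,\qquad \mu_j=\Theta(km^{1-j}),\qquad \mu_j=\Omega(m)\quad(j\le h-1).$$

We will use the following consequence of rounding, which we call *trimming*. Suppose that each set is to lose a prescribed number of its occurrences in some family of layers, at most a $2\eta$ fraction of them. Then this can be done with each layer losing at most $\lceil2\eta m\rceil$ sets.

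Call $c$ *intermediate* if $\gamma m<p_c<(1-\gamma)m$.

### 3.1. At least $\gamma k$ layers are intermediate

We first solve the problem fractionally. Put $\sigma=\gamma^{h+1}/12$.

**Lemma 5.** There are rational weights $w_c(S)\ge0$, supported on the sets $S\subseteq U_c$ with $|S|<h$, such that:

(a) $\sum_{S\ni v}w_c(S)=1$ for $v\in U_c$, and $\sum_Sw_c(S)=(2m-p_c)/h$;

(b) $\sum_{S\ni v,v'}w_c(S)=O(1/m)$ for $v\ne v'$;

(c) $\sum_cw_c(S)=(1+O(1/m))\mu_{|S|}$;

(d) $w_c(\{v\})\ge\sigma$ for $v\in U_c$, and $w_c(\emptyset)\ge\sigma m/h$.

*Proof.* Fix an $h$-set $e\subseteq X$. We define weights $w_{c,e}$ on the proper subsets of $e$.

Call $c$ *damaged* if $p=|e\cap P_c|\ge1$. For such $c$, put $U=e\cap U_c$ and $u=h-p$, and let
$$w_{c,e}(S)=\frac ph\mathbf 1[S=U]+\frac uh2^{1-u}\qquad(S\subseteq U).$$
All other weights are zero. Then
$$\sum_{S\ni v}w_{c,e}(S)=1\quad(v\in e\cap U_c),\qquad\sum_Sw_{c,e}(S)=2-\frac{|e\cap P_c|}h.\tag{5}$$
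Moreover $w_{c,e}(U)\le1$, and $w_{c,e}(S)\le1/h$ for $S\neq U$. Hence
$$w_{c,e}(S)\le\frac{|P_c\cap(e\setminus S)|}{h-|S|}.\tag{6}$$
The right side sums to $D$ over all $c$. Therefore
$$R_e(S):=D-\sum_{c\text{ damaged}}w_{c,e}(S)\ge0.$$

Let $g\le hD$ be the number of damaged layers, and put $k'=2^{h-1}D-g\ge D$. By (5), for $v\in e$,
$$\sum_{S\ni v}R_e(S)=(2^{h-1}-1)D-(g-D)=k',$$
$$\sum_SR_e(S)=(2^h-1)D-(2g-D)=2k'.$$
For each undamaged layer put $w_{c,e}=R_e/k'$. Now (5) holds for all layers. There are $k-g=(1+O(1/m))k'$ undamaged layers, so $\sum_cw_{c,e}(S)=(1+O(1/m))D$.

Define
$$w_c(S)=\binom{m-1}{h-1}^{-1}\sum_{e\supset S}w_{c,e}(S).$$
Properties (a) and (b) follow from (5). Property (c) holds because $\lambda\binom{m-j}{h-j}=(1+O(1/m))\mu_j$.

For (d), let $|S|\le1$. If exactly one vertex of $e\setminus S$ lies in $U_c$, then $c$ is damaged and (6) has slack at least $1/2-1/3=1/6$. For intermediate $c$ and a uniformly random $e\supset S$, this happens with probability at least $\gamma^h/2$. So the average of $R_e(S)$ over $e\supset S$ is at least $\sigma k$.

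Finally, $w_{c,e}(S)\ge R_e(S)/k$ whenever $S\subseteq U_c$. This is clear for undamaged $c$. For damaged $c$ we have $w_{c,e}(S)\ge2^{1-h}\ge D/k$. This proves (d). ∎

**Lemma 6.** For each $\beta>0$ there is $\delta>0$ such that the following holds for large $m$. Let $G$ be a multihypergraph with edges of size at most $h$, degrees at most $\Delta$ and pair-degrees at most $\delta\Delta$. Let $U$ be a set of at most $m$ vertices, all of degree $\Delta$, that meets every edge. Then there is a random matching that contains each edge with probability $(1\pm\beta)/\Delta$ and always misses at most $\beta m$ vertices of $U$.

*Proof.* Take $\xi$ small in terms of $\beta$ and $h$. Partition $G$ into $\lfloor(1+\xi^2)\Delta\rfloor$ matchings by the Pippenger–Spencer theorem. Each vertex of $U$ is missed by at most $\xi^2\Delta$ of them. So at most $\xi\Delta$ of them miss more than $\xi m$ vertices of $U$. Call these *bad*, and let $L=(1\pm\xi)\Delta$ be the number of the other, *good*, matchings.

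Redistribute the edges of the bad matchings greedily into $L$ new matchings, each of size at most $\lceil2\xi m\rceil$. This is possible because at most $h\xi\Delta+\Delta/2<L$ choices are excluded at each step.

Choose a good matching $M$ and a new matching $B$ uniformly and independently. Output $B$ together with those edges of $M$ that meet no edge of $B$. Each edge appears with probability between $(1-2h\xi)/L$ and $1/L$. At most $\xi m+h^2\lceil2\xi m\rceil$ vertices of $U$ are missed. ∎

Put $\eta=\sigma/(10h^2)$ and $\beta=\eta/10$, and fix a layer $c$. Multiply $w_c(S)$ by $1+\eta$ for $|S|\ge2$, and lower the singleton weights so that the vertex sums remain $1$. By (d), the new weights $w'$ are nonnegative. The total weight of the nonempty sets has not increased, so it is at most $(2m-p_c-\sigma m)/h$.

Take a set $Z$ of $\lceil(2m-p_c-\sigma m)/h\rceil$ extra vertices. For nonempty $S$ and $z\in Z$, give the edge $S\cup\{z\}$ multiplicity $\Delta w'(S)/|Z|$, where $\Delta$ clears all denominators. Vertices of $U_c$ have degree $\Delta$, vertices of $Z$ have degree at most $\Delta$, and pair-degrees are $O(\Delta/m)$.

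Apply Lemma 6, and let $M_c$ consist of the selected sets $S$ with $|S|\ge2$. Then always
$$q_c\le|Z|+\beta m\le t_c+2-\sigma m/h+\beta m.$$

Do this independently for all $c$. By (c) and Chernoff's bound, with high probability every $j$-set with $2\le j<h$ occurs between $\mu_j$ and $(1+2\eta)\mu_j$ times. Trim to a complete placement. Each $q_c$ grows by at most $h\lceil2\eta m\rceil$, so $q_c\le t_c$, as required.

### 3.2. Fewer than $\gamma k$ layers are intermediate

Call $c$ *heavy* if $u_c\le m/(10h)$, *light* if $p_c\le\gamma m$, and *medium* otherwise. There are at most $\gamma k$ medium layers. Since $\sum_c p_c=Dm$, there are $D+O(\gamma k)$ heavy layers and $k-D+O(\gamma k)$ light layers. The sum of $p_c$ over the non-heavy layers is at most $2\gamma km$.

Call a vertex *special* if it lies in $P_c$ for more than $\sqrt\gamma\,k$ non-heavy layers, and *normal* otherwise. There are at most $2\sqrt\gamma\,m$ special vertices. A normal vertex lies in $U_c$ for only $O(\sqrt\gamma\,k)$ heavy layers. A vertex is *available* in $c$ if it lies in $U_c$ and is not covered by the current $M_c$.

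**Step 1: heavy layers.** Independently for each heavy $c$, take a random matching $M_c$ of pairs in which each pair of $U_c$ has probability $3/(2m)$. Such a matching is obtained by thinning a uniformly random maximum matching. We claim that, with positive probability:

(i) each pair is used at most $\mu_2$ times, and only $O(\sqrt\gamma\,\mu_2)$ times if it contains a normal vertex;

(ii) each vertex remains available in at most $\mu_1$ heavy layers;

(iii) $\sum_{\rm heavy}q_c\ge\frac23\sum_{\rm heavy}u_c$.

Property (i) holds with high probability by Chernoff's bound, since $\mu_2=(h-1+O(1/m))D/m$. The expected number of chosen pairs is at most $\sum_{\rm heavy}u_c/40$, so (iii) fails with probability at most $3/40$.

For (ii), let $\mathcal H$ be the set of heavy layers with $v\in U_c$, and let $\Lambda=\sum_{c\in\mathcal H}(u_c-1)/(m-1)$. From $\sum_{c\in\mathcal H}p_c\le(m-1)D$ we get $|\mathcal H|\le D+\Lambda$. Also $\mu_1-D\ge\lambda\binom{m-1}{h-2}\ge m-1$, so we may assume $\Lambda>m-1$. The number of matchings covering $v$ has mean $\frac32(1-1/m)\Lambda$. It is therefore at least $\Lambda$ with probability $1-\exp(-\Omega(m))$. This proves the claim.

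The heavy layers are now final, and they satisfy $q_c\le u_c\le t_c$.

**Step 2: sets containing a special vertex.** We put all remaining copies of these sets into non-heavy layers. Each vertex lies in $O(\sqrt\gamma\,k)$ copies that contain a special vertex other than itself. So throughout this step, each normal vertex is unavailable in only $O(\sqrt\gamma\,k)$ non-heavy layers. Also, each non-heavy $M_c$ covers $O(\sqrt\gamma\,m)$ vertices.

First place the sets with at least two special vertices greedily. Such a set lies in $U_c$ for at least $k-hD-O(\gamma k)=\Omega(k)$ non-heavy layers, and earlier choices exclude only $O(\sqrt\gamma\,k)$ of these.

Next treat the special vertices $v$ in turn. Let $\mathcal A$ consist of the unplaced copies containing $v$, and let $\mathcal B$ consist of the non-heavy layers in which $v$ is available. By (1), $v$ is available in exactly $|\mathcal A|+\mu_1$ layers. So $|\mathcal B|\ge|\mathcal A|$ by (ii).

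Join a copy to a layer if all its vertices are available there. Each copy is joined to all but $O(\sqrt\gamma\,k)$ layers of $\mathcal B$. Each layer of $\mathcal B$ has at least $m/(20h)$ available normal vertices $x$, so by (i) it is joined to $\Omega(k)$ copies of pairs $vx$.

A subset of $\mathcal A$ violating Hall's condition would thus contain all but $O(\sqrt\gamma\,k)$ members of $\mathcal A$. Its neighbourhood would then be all of $\mathcal B$, a contradiction. Hence all of $\mathcal A$ can be placed.

**Step 3: sets of normal vertices.** Let $A_c$ be the set of normal vertices now available in $c$.

Suppose that $c$ is medium. If $q_c\le t_c$, add nothing. In this case $q_c\ge u_c-O(\sqrt\gamma\,m)\ge2u_c/h+2$. Otherwise add a uniformly random matching in $A_c$, with fixed set sizes chosen to make $q_c=t_c$. Such sizes exist because $\lceil u_c/(h-1)\rceil+2\sqrt\gamma\,m\le t_c$. In either case,
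$$0\le t_c-q_c\le p_c/h.\tag{7}$$
With high probability, these additions use each $j$-set $O(\gamma\mu_j)$ times.

Put $\eta=\gamma^{1/4}$. For each light $c$ we have $|A_c|=(1-O(\sqrt\gamma))m$. Independently for these layers, add a uniformly random matching in $A_c$ with exactly
$$n_j=\Big\lfloor(1+\eta)\binom mj\frac{\mu_j}{k-D}\Big\rfloor$$
sets of each size $j\in[2,h-1]$. By (1), $\sum_j jn_j\le(1+\eta)m(1-\mu_1/(k-D))$. So the matching fits, and it leaves an uncovered set $W_c\subseteq A_c$ with $|W_c|\ge\kappa m$, for some $\kappa=\kappa(h)>0$. Let $F_c$ be its set of $n_2=\Omega(m)$ pairs.

With high probability, each $j$-set of normal vertices occurs $(1+\eta+O(\sqrt\gamma))\mu_j$ times in the light layers. We claim that, for some $\rho=\rho(h)>0$, the following also holds with high probability.

(∗) For all light $s,d$ there are $\Omega(k)$ light layers $b$ such that $W_b$ contains at least $\rho m$ pairs of $F_s$, and $W_d$ contains at least $\rho m$ pairs of $F_b$.

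To see this, fix any matching $F$ of $n_2$ pairs in $X$ and any $W\subseteq X$ with $|W|\ge\kappa m$. For light $b$, count the pairs of $F$ inside $W_b$ and the pairs of $F_b$ inside $W$. Both counts have mean $\Omega(m)$. Both have variance $O(m)$, since a transposition in the random ordering of $A_b$ changes them by $O(1)$. So for small $\rho$, both are at least $\rho m$ with probability at least $1/2$.

By Chernoff's bound this happens for $\Omega(k)$ layers $b$, except with probability $\exp(-\Omega(k))$. There are $\exp(O(m\log m))$ choices of $(F,W)$, and $k=\Omega(m^2)$. A union bound proves (∗).

Now trim the sets just added to the light layers, obtaining a complete placement. For light $c$, (1) and $\mu_0=(1+O(1/m))Dm/h$ give
$$q_c=\frac1{k-D}\sum_{j=1}^{h-1}\binom mj\mu_j+O(\eta m)=\frac{2m}h+O(\eta m)=t_c+O(\eta m).\tag{8}$$

**Step 4: balancing.** By (3) and (iii),
$$\sum_{\rm heavy}(t_c-q_c)\le\sum_{\rm heavy}\frac{n-p_c-2u_c}h=\sum_{\rm heavy}\frac{p_c+n-2m}h.$$
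There are at most $hD$ heavy layers. So by (7) and (2), the heavy and medium layers contribute at most $\mu_0$ to (4). Hence $\sum_{\rm light}(t_c-q_c)\ge0$.

As long as some light $d$ has $q_d>t_d$, there is therefore a light $s$ with $q_s<t_s$. Among the layers $b$ given by (∗), choose one that has been used least often in this role. Move a pair of $F_s$ from $M_s$ to $M_b$, and a pair of $F_b$ from $M_b$ to $M_d$. This raises $q_s$ by one, lowers $q_d$ by one and preserves $q_b$.

By (8), each layer acts as $s$ or $d$ only $O(\eta m)$ times. There are thus $O(\eta mk)$ steps, and each layer acts as $b$ only $O(\eta m)$ times. So each matching undergoes $O(\eta m)$ insertions and deletions, including those from trimming. Each of these spoils at most two of the $\rho m$ candidate pairs in (∗). Since $\eta$ is small compared with $\rho$, the moves are always possible.

The process ends with $q_c\le t_c$ for all $c$. This proves Theorem 2. ∎

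## 4. Large uniformity: proof of Theorem 3

Put $t=n/h$. The case $t=1$ is trivial. For $t=2$, take the factorization into complementary pairs and rename its colours. So assume $t\ge3$, which gives $m\ge(3h-1)/2$. Layers are now colours, and $t_c=(N+u_c)/h\ge2$.

Fix a small absolute constant $\varepsilon>0$, and let $h$ be large. Implicit constants in $O(\cdot)$ are absolute. Put
$$\theta=2^{-h/2000},\qquad\tau=\theta^{10},\qquad d(j)=|j-h/2|,$$
$$I=\{j:d(j)\le\varepsilon h\},\qquad J=\{j:d(j)\le0.3h\}.$$
A partition is *even* if its part sizes differ by at most one. Define
$$H(j)=\binom mj\binom N{h-j}\Big/\binom nh,\qquad Q(j,j')=\binom mj\binom{m-j}{j'}.$$
Thus $\binom mj\mu_j=ktH(j)$.

For $j\le0.8h$ we have $\mu_j\ge\binom N{\lceil h/5\rceil}$. Also $Q(j,j')\le\binom n{j+j'}$ and $kt=\lambda\binom nh$. It follows that
$$\mu_j\ge t^{h/5}\quad(j\le0.8h),\qquad \frac{kt}{Q(j,j')}\ge(t-1)^{h-j-j'}\quad(j+j'\le h).\tag{9}$$
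Every use of Chernoff's bound below concerns $n^{O(h)}$ events and, by (9), has $\delta^2M\ge(t-1)^{\alpha h}$ for some $\alpha=\alpha(\varepsilon)>0$. So the union bounds hold uniformly in $t$ and $\lambda$. Random choices for different colours are independent.

### 4.1. Heavy colours

In this section, call $c$ *heavy* if $p_c>\tau m$, and *light* otherwise. There are at most $D/\tau\le\tau k$ heavy colours.

**Lemma 7.** The heavy colours have tilings that use each $s$-set at most $\mu_s$ times, and at most $\tau\mu_s$ times if $s>h/20$.

*Proof.* Write $u=u_c$ and $\ell=t_c$. If $u>2\ell$, take a uniformly random even partition of $U_c$ into $\ell$ parts. Their sizes lie between $2$ and $\lceil h/2\rceil$.

If $u\le2\ell$, then $u\le5m/h$. Round $\binom u2/(m-1)$ randomly to an adjacent integer $y$, preserving the mean. Take a uniformly random matching of $\max(y,u-\ell)\le u/2$ pairs in $U_c$, and complete it to a tiling with singletons and empty parts.

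Only colours of the second kind use empty parts or singletons, and there are at most $2D$ such colours. Each uses at most $\ell-u/2\le(p_c+n-2m)/h$ empty parts. So (2) settles the case $s=0$.

In such a colour, a vertex $v\in U_c$ is a singleton with probability at most $1-(u-1)/(m-1)=p_c/(m-1)$. For fixed $v$ these probabilities sum to at most $D$. Since $(1+1/m)D\le\mu_1\le9D$, Chernoff's bound settles the case $s=1$.

For $|S|=s\ge2$ we claim that
$$\Pr(S\text{ is a part in colour }c)\le(5/6)^{s-1}\mu_s/D.\tag{10}$$
Note that
$$\frac{\mu_s}D\ge\frac{\mu_s}{\mu_1}=\prod_{i=1}^{s-1}\frac{h-i}{N-h+i+1}\ge\Big(\frac{h-s+1}N\Big)^{s-1}.$$

Let $s=2$. If $u>2\ell$, the probability is at most $1/(2\ell)$. Otherwise it is at most $1/(m-1)+3/(4\ell)\le0.8/\ell$. Here we used that $u>\ell$ implies $u\ge3$ and $\ell(u-\ell)\le u^2/4\le\frac34\binom u2$. As $N\le h\ell$, (10) follows.

Let $s=a+1\ge3$. Parts of this size occur only if $u-1\ge a\ell$. The probability is then at most
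$$\binom{u-1}a^{-1}\le\binom{a\ell}a^{-1}\le(2/3)^{a-1}\ell^{-a}\le(5/6)^a\ell^{-a}.$$
The middle step holds because $\binom{a\ell}a\ell^{-a}$ increases with $\ell$ and $\binom{2a}a2^{-a}\ge(3/2)^{a-1}$. Also $\ell(h-a)=N+u-a\ell\ge N$. This proves (10).

If $s\le h/20$, a colour using size $s$ has $u<(s+1)t\le m/8$. There are at most $8D/7$ such colours, so the expected count of $S$ is at most $\frac{20}{21}\mu_s$. If $s>h/20$, the expected count is at most $(5/6)^{h/20-1}\mu_s/\tau\le\tau\mu_s/2$. Chernoff's bound completes the proof. ∎

### 4.2. Most light colours

Choose $\lfloor(1-\theta)k\rfloor$ light colours and call them *main*. Call the other light colours *spare*. There are between $\theta k/2$ and $2\theta k$ spare colours.

**Lemma 8.** There is $\rho=\exp(-O(\varepsilon^2h))$ such that each main colour $c$ has a random list of $t_c$ integers from $J$, with sum $u_c$ and with some disjoint ordered pairs of positions *marked*, satisfying:

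(a) for $j\in J$, the expected number of entries equal to $j$ is $(1\pm\theta^2)tH(j)$;

(b) if $d(j),d(j')\le3\varepsilon h$, the expected number of marked pairs with entries $(j,j')$ is at least $\rho t$.

*Proof.* Consider a hypergeometric variable with sample size $h$ and class sizes $A,B$, where $A+B\ge2h$ and $|A-B|=O(\varepsilon h)$. The ratio of consecutive probabilities is
$$\frac{(A-j)(h-j)}{(j+1)(B-h+j+1)},$$
which is $1+O(\varepsilon)$ when $d(j)=O(\varepsilon h)$. The mode lies in this range and has probability at least $1/(h+1)$. Hence
$$\text{each value $j$ with $d(j)\le3\varepsilon h$ has probability at least }\exp(-O(\varepsilon^2h)).\tag{11}$$
The same ratio shows that $H(j)=\Omega(1/h)$ for $d(j)\le2$. Hoeffding's bound gives $\sum_{j\notin J}H(j)\le\exp(-h/6)$.

*Suppose $m<1/\tau$.* Then $p_c=0$. Take a uniformly random ordered partition of all $n$ vertices into $t$ sets of size $h$, and list the sizes of their intersections with $X$. Each entry has law $H$. Mark the positions $(1,2),(3,4),\dots$, and condition on the event $\mathcal E$ that all entries lie in $J$.

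Given that the first entry is $j\in J$, each other entry is hypergeometric with mean $(m-j)/(t-1)$. This mean is within $0.15h+1$ of $h/2$. So $\mathcal E$ fails with conditional probability at most $2t\exp(-0.04h)\le\exp(-h/30)$. The same bound holds unconditionally. It also holds given first two entries $j,j'$ with $d(j),d(j')\le3\varepsilon h$. This gives (a). Applying (11) to the first entry, and then to the second given the first, gives (b).

*Suppose $m\ge1/\tau$.* Then $t\ge1/(h\tau)$. For each $j\in J$, take a number of entries $j$ obtained by randomly rounding $(1-\theta^3)tH(j)$, preserving the mean. There remain $\theta^3t+O(h^2\tau t)$ positions, whose entries must sum to $\theta^3m+O(h^3\tau t)$. Fill them as equally as possible. These entries satisfy $d(j)\le2$, so the relative error in (a) is $O(h\theta^3)\le\theta^2$.

By (11), and since $\varepsilon$ is small, each $j$ with $d(j)\le3\varepsilon h$ occurs at least $L=t\exp(-O(\varepsilon^2h))\ge h^2$ times. So we can mark $\lfloor L/h\rfloor$ pairs for each $(j,j')$, all disjoint. ∎

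Choose $\varepsilon$ small enough that $\rho\ge\max(\sqrt\theta,2^{-\varepsilon h/2})$. Tile each main colour uniformly at random with the part sizes given by its list.

A set of at most $h$ vertices lies in $U_c$ for all but at most $hD$ main colours. Also $\binom{u_c}j=(1-O(h\tau))\binom mj$. So for $j\in J$, each $j$-set has expected count $(1-\theta\pm2\theta^2)\mu_j$ in the main colours.

The *demand* of a $j$-set is $\mu_j$ minus its number of occurrences so far. By Lemma 7 and Chernoff's bound, we can fix the heavy and main tilings so that:

**(P1)** The demand of each $j$-set lies in $[\theta\mu_j/2,\,2\theta\mu_j]$ if $j\in J$, and in $[0,\mu_j]$ otherwise.

**(P2)** Let $A,B\subseteq X$ be disjoint, with $d(|A|),d(|B|)\le3\varepsilon h$ and $|A|+|B|\le h-\varepsilon h$. Then $(A,B)$ occurs as a marked pair at least $\rho kt/(4Q(|A|,|B|))$ times.

### 4.3. Spare colours

We next tile the spare colours so that the total number $z(S)$ of occurrences of each $j$-set $S$ satisfies
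$$z(S)=\mu_j\quad(j\notin I),\qquad|z(S)-\mu_j|\le5\theta kt\Big/\binom mj\quad(j\in I).\tag{12}$$
By (P1), it suffices to meet all demands of sizes outside $I$ exactly, while using each $j$-set with $j\in I$ at most $5\theta kt/\binom mj$ times.

Let $\nu_j=2\theta\mu_j$ for $j\in J$, and $\nu_j=\mu_j$ otherwise. This bounds the demand of a $j$-set. By Hoeffding's bound,
$$\sum_{j\notin I}\nu_j\binom mj\le kt\big(4\theta\exp(-\varepsilon^2h)+\exp(-h/6)\big)\le\theta kt\,h^{-10}.\tag{13}$$

**Case $t\ge h^4$.** By (13) and the symmetry of the bounds $\nu_j$, each vertex lies in at most $3\theta kh^{-10}$ demanded copies of sizes outside $I$. Place these copies greedily. Each goes into a spare colour in which its vertices are available and which so far has fewer than $t/h^3$ parts. This is possible because the number of excluded colours is at most
$$hD+3\theta kh^{-9}+\theta kh^{-7}<\theta k/2.$$

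Each spare colour now has $(1-O(h^{-3}))m$ uncovered vertices and needs $(1-O(h^{-3}))t$ more parts. Complete it by a uniformly random even partition. The new sizes $j$ satisfy $d(j)\le2$, and each $j$-set appears with probability at most $2t/\binom mj$. Chernoff's bound gives (12).

**Case $t<h^4$.** Now $m<1/\tau$, so $U_c=X$ for every spare colour. For each set $S$ of size $j\notin I$, with $j<h$, prepare $\lfloor\nu_j\rfloor$ independent uniformly random even partitions of $X\setminus S$ into $t-1$ parts. Call these parts *fillers*. Their sizes $i$ satisfy
$$d(i)\le d(j)/2+2\le0.26h.\tag{14}$$
By symmetry, the expected number of times that a given $i$-set is prepared as a filler is at most
$$t\sum_j\nu_j\binom mj\Big/\binom mi=t\mu_i\sum_j\frac{\nu_j}{\mu_j}\frac{H(j)}{H(i)},\tag{15}$$
where the sums are over the $j\notin I$ satisfying (14). For $i\in I$, this is at most $\theta kt/\binom mi$ by (13).

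To treat $i\notin I$, let $G(j)=\binom mj\binom m{h-j}$. Then $G(j)\le\binom nhH(j)\le3G(j)$ and $G(j)=G(h-j)$. Also $G(j+1)/G(j)\le1-2d(j)/h$ for $j\ge h/2$. Consequently,
$$H(j)/H(i)\le3\exp(-2x(y-x-1)/h)\quad\text{whenever }d(i)\le x<y\le d(j).$$
For $j\in J$, take $x=d(i)$ and $y=2d(i)-4$, obtaining the bound $3\exp(-\varepsilon^2h)$. For $j\notin J$, take $x=0.26h$ and $y=0.3h$, obtaining the bound $\theta^2$. So (15) is at most
$$h^5\big(6\theta\exp(-\varepsilon^2h)+\theta^2\big)\mu_i\le\theta\mu_i/4.$$
We may thus fix the partitions so that each $i$-set is a filler at most $\theta\mu_i/2$ times if $i\notin I$, and at most $2\theta kt/\binom mi$ times if $i\in I$.

Process the sizes $j\notin I$ in decreasing order of $d(j)$. For each copy of a $j$-set $S$ that is still demanded, tile a fresh spare colour by $S$ and one of its unused prepared partitions. The fillers have $d(i)<d(j)$, and by (P1) they never exceed the demand of any set. By (13) there are enough spare colours.

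Tile the remaining spare colours by uniformly random even partitions. With high probability these use each $i$-set at most $3\theta kt/\binom mi$ times, and all their sizes lie in $I$. This gives (12).

### 4.4. Removing the error

In the free abelian group on the subsets of $X$, let
$$E=\sum_S(z(S)-\mu_{|S|})[S].$$
Every colour is tiled. So by (1), the coefficients of $E$ sum to zero, and so do the coefficients of the sets containing any given vertex.

For $x\notin T$, write $T+x=T\cup\{x\}$ and $\partial_xT=[T+x]-[T]$. A *flip* replaces a marked pair $(T+x,R)$ by $(T,R+x)$. It preserves the tiling property and subtracts $\partial_xT-\partial_xR$ from $E$. Flips on distinct marked pairs do not interfere. We will cancel $E$ by flips.

**Decomposing the error.** Write $E=\sum_i([S_i]-[S_i'])$ without cancellation. Put $a=\lfloor h/2\rfloor$. Independently for each $i$, choose a uniformly random $a$-set $W_i\subseteq X$, and walk from each of $S_i$ and $S_i'$ to $W_i$ by the following rule. If the current set has more than $a$ elements, delete a random element outside $W_i$. Otherwise add a random missing element of $W_i$.

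Each walk has at most $2h$ steps, changes each vertex at most once, and uses only sizes in $I$. Telescoping expresses $E$ as a signed sum of terms $\partial_xT$.

The rule and the bound (12) are invariant under permutations of $X$. So the expected number of terms with a given $(T,x)$ is at most $10h^2\theta kt/Q(|T|,1)$. Apply Chernoff's bound separately to the walks from the $S_i$ and to those from the $S_i'$. We can then fix the walks so that each $(T,x)$ occurs at most
$$h^3\theta kt/Q(|T|,1)\tag{16}$$
times.

In $\partial_xT$, the coefficients of the sets containing $v$ sum to $\mathbf 1[v=x]$. Hence each $x$ has equally many positive and negative terms. Pairing them writes $E$ as a sum of differences $\partial_xT-\partial_xT'$.

**Realizing the differences.** Put $b=\lfloor h/2-2\varepsilon h\rfloor$. Independently for each difference, set $T_0=T$ and $T_4=T'$, and choose uniformly at random:

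- an $a$-set $T_2\subseteq X\setminus\{x\}$;
- a $b$-set $T_1\subseteq X$ disjoint from $T_0\cup T_2\cup\{x\}$;
- a $b$-set $T_3\subseteq X$ disjoint from $T_2\cup T_4\cup\{x\}$.

There is room for these sets because $m\ge(3h-1)/2$. *Request* the four pairs $(T_i+x,T_{i+1})$, for $0\le i\le3$. They satisfy the size conditions of (P2), and flipping all four subtracts exactly $\partial_xT-\partial_xT'$ from $E$.

For $i=0,1$, the law of the $i$th request depends only on $(T,x)$. For $i=2,3$, it depends only on $(T',x)$. In each case the dependence commutes with permutations of $X$. So if every $(T,x)$ with a given value of $|T|$ had the multiplicity (16), the resulting $h^3\theta kt$ requests would be spread evenly, in expectation, over all disjoint pairs of the relevant sizes.

Summing over the values of $|T|$, the expected number of $i$th requests for a given $(A,B)$ is at most
$$\frac{h^4\theta kt}{Q(|A|,|B|)}\le\frac{\rho kt}{32\,Q(|A|,|B|)}.$$
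Apply Chernoff's bound for each $i$. With high probability, every $(A,B)$ is requested at most $\rho kt/(4Q(|A|,|B|))$ times in total.

By (P2), we can assign distinct marked pairs to all the requests. Flipping them makes $E=0$. Lemma 4 now gives the extension. This proves Theorem 3, and with it Theorem 1. ∎
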